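\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\square$}
\begin{document}

\title{Schubert calculus in real Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the maximal compact subgroup of an almost split real Kac--Moody group. We compute the mod $2$ cohomology groups of $K$ in all degrees, uniformly in the real form, from the Schubert calculus of the complex flag manifold. This includes a closed formula for the mod $2$ Betti numbers of $K(E_{10})$. For the split forms we also express the integral Pontryagin ring of $K$ as the homology of an explicitly presented differential algebra.

\begin{description}
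\item[2020 Mathematics Subject Classification:] 14M15; 20G44; 55T20; 57T10
\item[Key words and phrases:] Kac--Moody groups, real forms, cohomology, Schubert calculus, Koszul homology
\end{description}
\end{abstract}

\section{Introduction}

Cartan's problem asks for the cohomology of a Lie group in terms of its root data. Duan \cite{D} answers it over the integers for a compact simply connected group $G$, by building the cohomology out of Schubert classes on $G/T$. Over a field this approach goes back to Kac \cite{K1}, and it applies also to complex Kac--Moody groups \cite{K2,Ki1}.

In finite dimensions the real forms add nothing, since a real Lie group retracts onto a compact Lie group. This reduction is lost for Kac--Moody groups. The maximal compact subgroup $K$ of a real Kac--Moody group is in general neither compact nor of Kac--Moody type, so it has no root data of its own to compute with. The best known example is the group $K(E_{10})$ of supergravity \cite{DHN}. The topological work on these groups known to us concerns low degrees, such as the computation of the fundamental group in \cite{HK}. We show that the Schubert calculus of the \emph{complex} group determines the mod $2$ cohomology groups of $K$ in every degree.

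Cohomology has coefficients in $\F$ unless stated otherwise, and $P_t$ denotes the mod $2$ Poincar\'e series.

\subsection{Preliminaries in Schubert calculus}

Let $A=(a_{ij})$, $a_{ij}=\alpha_j(\alpha_i^\vee)$, be a symmetrizable generalized Cartan matrix of size $n$. Let $\mathcal{G}$ be the associated simply connected complex group, with Borel subgroup $B$ and Weyl group $W$. Let $G\subset\mathcal{G}$ be the unitary form and $T\subset G$ its standard torus \cite{KP,Ku}.

For a subset $J\subset\{1,\dots,n\}$ of finite type, let $P=L\ltimes N$ be the standard parabolic subgroup and put $G_J=G\cap L$. The flag manifolds
\[
X=G/T=\mathcal{G}/B,\qquad X_J=G/G_J=\mathcal{G}/P
\]
are direct limits of projective Schubert varieties. Their cohomologies have bases of Schubert classes $s_w$, of degree $2\ell(w)$. These are indexed by $W$ and by the set $W^J$ of minimal coset representatives, respectively. The products of Schubert classes can be computed from $A$; see \cite{Ku}, and \cite{D0} for the finite types.

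\head{Definition 1.1.} An \textsl{almost split real form} is an involution $\sigma$ of $\mathcal{G}$ with the following properties, for some $J$ of finite type.

i) It is composed of complex conjugation, a diagram automorphism $\tau$, and conjugations by elements of $G_J$ and of the compact adjoint torus.

ii) It preserves $T$ and $P$, and fixes $[G_J,G_J]$ pointwise.

\noindent Its \textsl{maximal compact subgroup} is $K=G^\sigma$. The form is \textsl{split} if $\sigma$ is complex conjugation, in which case $J=\emptyset$.\done

\bigskip

This is the usual normal form of an almost split real structure, with Satake diagram $(J,\tau)$ \cite{BBBR,Ko}. Put
\[
S=T^\sigma,\qquad Y=K/S,\qquad Z=X_J^\sigma .
\]
As the fixed group of an involution on a torus, $S$ is isomorphic to $(\mathbb{Z}/2)^a\times(S^1)^b$ for some $a,b$. So $R=H^*(BS)$ is a polynomial ring on $a$ generators of degree $1$ and $b$ generators of degree $2$. We write $\m$ for its augmentation ideal.

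The ring $R$ is generated by the Chern classes $c_1(\lambda|_S)$ of the characters $\lambda$ of $T$, together with the classes $w_1(\lambda|_S)$ for which $\sigma\lambda=-\lambda$. Indeed, every character of $S$ extends to $T$, and if $\lambda|_S$ has order two then $2\lambda$ lies in the image of $1-\sigma$. We also write $\lambda$ for the Chern class of the corresponding line bundle on $X$. If $\sigma\lambda=-\lambda$, then $\lambda$ extends to $G_J$, and this class belongs to $H^2(X_J)$.

Let $\overline W$ be the set of $v\in W^J$ for which the point $\dot vP$ is fixed by $\sigma$. This is the relative Weyl group. It will always carry the length function $\ell$ of $W$.

\head{Theorem A.} \textsl{The cohomology $H^*(Z)$ has a basis $\{\bar s_v:v\in\overline W\}$, $\deg\bar s_v=\ell(v)$, with the following properties. Let $\kappa:H^*(X_J)\to H^*(Z)$ be the linear map sending $s_v$ to $\bar s_v$ for $v\in\overline W$, and the other Schubert classes to zero.}

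\textsl{i) $\bar s_v\bar s_w=\kappa(s_vs_w)$ for $v,w\in\overline W$.}

\textsl{ii) The restriction $H^*(X_J)\to H^*(Z)$ sends $s_w$ to $\kappa(s_ws_{\tau w})$.}

\textsl{iii) The projection $\pi:K\to Y$ is a principal $S$-bundle, and}
\[
H^*(Y)=H^*(X)\otimes_{H^*(X_J)}H^*(Z).
\]

\textsl{iv) The characteristic map $c^*:R\to H^*(Y)$ of $\pi$ sends $c_1(\lambda|_S)$ to $\lambda\otimes1$. If $\sigma\lambda=-\lambda$, it sends $w_1(\lambda|_S)$ to $1\otimes\kappa(\lambda)$.}

\textsl{v) The map $H_S^*(Y)\to H^*(Y)$ from equivariant cohomology is surjective.}

\bigskip

For a split form this says that $c^*$ is the complex characteristic map $\F[\omega_1,\dots,\omega_n]\to H^*(G/T)$ with all degrees halved.

\subsection{The generators of the algebra $H^*(K)$}

Theorem A describes algebraically the ideal and the quotient ring
\[
\I=\ker c^*\subset R,\qquad \A=H^*(Y)/\m H^*(Y).
\]
The map $\pi^*$ factors through $\A$ and supplies the first family of generators. The second family comes from $\I$.

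\head{Definition 1.2.} Regard the classifying map of $\pi$ as an inclusion $Y\subset BS$. Given $f\in\I$ of degree $d$, lift it to $H^d(BS,Y)$ and pull the lift back to $H^d(ES,K)=\widetilde H^{d-1}(K)$. The result $z(f)$ is well defined modulo $\operatorname{Im}\pi^*$.

Fix minimal homogeneous generators $f_1,\dots,f_k$ of $\I$. Put $d_i=\deg f_i$, and let $z_i\in H^{d_i-1}(K)$ represent $z(f_i)$.\done

\subsection{The cohomology of the maximal compact subgroup}

Write $\Delta(z_1,\dots,z_k)$ for the vector space having the square-free monomials in the $z_i$ as a basis. For a subset $U\subset W$ put $U(t)=\sum_{w\in U}t^{\ell(w)}$.

\head{Theorem B.} \textsl{For every almost split real form the sequence $f_1,\dots,f_k$ is regular, so that $k\le a+b$. The map $\pi^*$ identifies $\A$ with a subalgebra of $H^*(K)$, and multiplication is an isomorphism of $\A$-modules}
\[
\A\otimes\Delta(z_1,\dots,z_k)\ \cong\ H^*(K). \tag{1.1}
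\]
\textsl{Modulo the subspace $\A$ one has $Sq^jz(f)=z(Sq^jf)$, and in particular $z_i^2=z(Sq^{d_i-1}f_i)$. Moreover,}
\[
P_t(K)=\overline W(t)\,W_J(t^2)\,(1-t)^a(1-t^2)^b\prod_{i=1}^k\frac{1+t^{d_i-1}}{1-t^{d_i}}. \tag{1.2}
\]

\bigskip

A complex group is itself a real form, for the matrix $A\oplus A$ with $\tau$ exchanging the blocks. In that case (1.1) is Kac's theorem at the prime $2$; compare \cite[Theorem 3.4]{D}.

\head{Corollary 1.3.} \textsl{Suppose that the Dynkin diagram is connected and simply laced, that it contains $E_6$ as a full subdiagram, and that $\det A\equiv\pm1\bmod 8$. Then $n=2h$ is even, and the split form satisfies}
\[
P_t(K)=W(t)\prod_{d\in D}\frac{(1-t)(1+t^{d-1})}{1-t^d},\qquad
D=\{2^j+1,\ 2^h-2^j:0\le j<h\}.
\]
\textsl{This applies to $E_n$ for $n\ge8$, $n\equiv0,2\bmod 8$. For $K(E_{10})$ one has}
\[
D=\{2,3,5,9,16,17,24,28,30,31\}.
\]

For split forms there is also an integral statement. Let $n_{ij}$ be the order in $W$ of the product of the $i$-th and $j$-th simple reflections. Let $\mathcal{N}(A)$ be the graded ring with generators $m_i$ of degree $0$ and $e_i$ of degree $1$, $1\le i\le n$, and relations
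\[
m_i^2=1,\quad m_im_j=m_jm_i,\quad e_i^2=0,\quad
m_je_im_j=\begin{cases}e_i&a_{ji}\text{ even},\\-e_im_i&a_{ji}\text{ odd},\end{cases} \tag{1.3}
\]
\[
\underbrace{e_ie_je_i\cdots}_{n_{ij}}=(-1)^{n_{ij}-1}\underbrace{e_je_ie_j\cdots}_{n_{ij}}\qquad(i\ne j,\ n_{ij}<\infty). \tag{1.4}
\]

\head{Theorem C.} \textsl{The formulas $dm_i=0$ and $de_i=m_i-1$ make $\mathcal{N}(A)$ a differential graded ring. For the split form and every commutative ring $\Lambda$, the Pontryagin ring $H_*(K;\Lambda)$ is isomorphic to the homology of $\mathcal{N}(A)\otimes\Lambda$.}

\bigskip

These results fall short of a full solution of Cartan's problem for real Kac--Moody groups. The closed formula is proved only at the prime $2$, the squares $z_i^2$ are determined only modulo $\A$, and Theorem C gives a complex rather than a list of groups. They also leave untouched the harder finite-dimensional problems, such as the determination of $H^*(BE_8;\F)$.

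Theorem A is proved in \S2, Theorem B and Corollary 1.3 in \S3, and Theorem C in \S4. In \S5 we record the origin of the methods.

\section{Schubert calculus in the real flag manifold}

\subsection{The real Schubert classes}

When $J\neq\emptyset$ the involution $\sigma$ need not permute the Schubert cells of $X_J$, so we work with $P$-orbits. These are the sets $O_v=P\dot vP/P$, where $v$ is minimal in $W_JvW_J$. Each $O_v$ is a finite union of Schubert cells, exactly one of which has the least dimension $2\ell(v)$.

\head{Lemma 2.1.} \textsl{The orbits that meet $Z$ are the $O_v$ with $v\in\overline W$. Such an orbit is isomorphic, equivariantly for $S$ and $\sigma$, to a complex vector space $\mathfrak{n}_v$ of dimension $\ell(v)$ on which $S$ acts linearly and $\sigma$ acts conjugate-linearly. In particular, $Z\cap O_v\cong\mathbb{R}^{\ell(v)}$.}

\head{Proof.} Let $x\in O_v$. The image in $L=P/N$ of the stabilizer of $x$ in $P$ is a parabolic subgroup of type $J\cap vJ$. If $x\in Z$, this subgroup is $\sigma$-stable. But $\sigma$ acts on $[L,L]$ as the compact conjugation, which sends each parabolic subgroup to an opposite one. Hence the subgroup is all of $L$, and $vJ=J$.

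It follows that $O_v$ is a single Schubert cell. It is $\sigma$-stable, so its unique $T$-fixed point $\dot vP$ is fixed by $\sigma$, that is, $v\in\overline W$. Conversely, if $w\in\overline W$, the argument applies to $x=\dot wP$ and shows that $w$ is minimal in its double coset.

Let $\mathfrak{n}_v$ be the sum of the root spaces for the positive roots made negative by $v^{-1}$. These are the root spaces of $N$ that do not belong to the stabilizer of $\dot vP$, so $\mathfrak{n}_v$ is stable under $\sigma$. The required isomorphism is $\xi\mapsto\exp(\xi)\dot vP$.\done

\bigskip

Write $H^*_\sigma$ for Borel cohomology with respect to $\langle\sigma\rangle$. Then $H_\sigma^*(Z)=H^*(Z)[u]$ with $\deg u=1$. We say that $\xi\in H_\sigma^{2r}(X_J)$ \textsl{has leading term} $y\in H^r(Z)$ if
\[
\xi|_Z=yu^r+(\text{terms with lower powers of }u).
\]

\head{Lemma 2.2.} \textsl{The cohomology $H^*(Z)$ has a basis $\{\bar s_v\}$ dual to the cells $Z\cap O_v$. Each $\bar s_v$ lifts to $H_S^*(Z)$. Each $s_v$ with $v\in\overline W$ lifts to a class in $H_\sigma^*(X_J)$ with leading term $\bar s_v$.}

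\head{Proof.} Let $F_r$ be the union of the orbits $O_w$ with $\ell(w)<r$, and put $Z_r=Z\cap F_r$. Passing to the minimal element of a double coset preserves the Bruhat order. So $F_r$ is closed, and $F_{r+1}\setminus F_r$ is the topological sum of its orbits. The number $2\ell(w)$ is the lowest degree of $H_c^*(O_w)$, so it is preserved when $\sigma$ permutes the orbits. Thus $F_r$ is stable under $\Pi=S\times\langle\sigma\rangle$.

The pairs $(X_J,F_r)$ and $(F_{r+1},F_r)$ have no cohomology below degree $2r$. In degree $2r$ both have cohomology
\[
\bigoplus_{\ell(w)=r}H_c^{2r}(O_w),
\]
a sum of lines permuted by $\Pi$. For either pair, $H_\Pi^{2r}$ is therefore the space of invariants in this sum. If $v\in\overline W$ has length $r$, its line is invariant. This gives a lift $\tilde s_v\in H_\Pi^{2r}(X_J,F_r)$ of $s_v$, whose restriction to $(F_{r+1},F_r)$ is the equivariant Thom class of $\mathfrak{n}_v$.

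Restrict $\tilde s_v$ to $H_\Pi^*(Z,Z_r)=H_S^*(Z,Z_r)[u]$. By Lemma 2.1 the pair $(Z,Z_r)$ has no cohomology below degree $r$, so no power of $u$ above $u^r$ occurs. Let $y_v\in H_S^r(Z,Z_r)$ be the coefficient of $u^r$.

The Thom class of $\mathfrak{n}_v$ restricts to the Thom class of $\mathfrak{n}_v^\sigma$ times the Euler class of $i\mathfrak{n}_v^\sigma$, and this Euler class is monic of degree $r$ in $u$. Hence $y_v$ restricts, in $H^r(Z_{r+1},Z_r)$, to the cochain dual to the cell $Z\cap O_v$. So every cochain in the complex $\{H^r(Z_{r+1},Z_r)\}_r$, which computes $H^*(Z)$, is a cocycle. The images $\bar s_v\in H^*(Z)$ of the $y_v$ have all the stated properties.\done

\head{Lemma 2.3.} \textsl{If $\xi\in H_\sigma^{2r}(X_J)$ lifts $x\in H^{2r}(X_J)$ and has leading term $y$, then $y=\kappa(x)$.}

\head{Proof.} Let $v\in\overline W$ have length $r$. The closure of $O_v$ is a projective variety with real structure $\sigma$. Choose a resolution $V$ of it, defined over $\mathbb{R}$, that is an isomorphism over $O_v$. Then $[V]$ maps to the homology class dual to $s_v$. The closed $r$-manifold $V^\sigma$ maps into $Z_r\cup(Z\cap O_v)$, homeomorphically over the top cell. So $[V^\sigma]$ maps to the class dual to $\bar s_v$.

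On $V^\sigma$ the class $\xi$ restricts to $yu^r$, for dimension reasons. The equivariant Euler class of the normal bundle is $u^r+w_1u^{r-1}+\cdots$. The localization formula for involutions \cite{AP} gives
\[
\langle x,[V]\rangle=\Big\langle\frac{yu^r}{u^r+w_1u^{r-1}+\cdots},[V^\sigma]\Big\rangle=\langle y,[V^\sigma]\rangle .
\]
So the coefficient of $\bar s_v$ in $y$ is the coefficient of $s_v$ in $x$.\done

\subsection{The space $K/S$}

\head{Lemma 2.4.} \textsl{The group $K$ is a principal $S$-bundle over the preimage of $Z$ under $X\to X_J$. Thus $Y$ is this preimage.}

\head{Proof.} Let $g(x)$ be a local section of $G\to X_J$. For $x\in Z$ the element $\gamma(x)=g(x)^{-1}\sigma(g(x))$ lies in
\[
C=\{\gamma\in G_J:\gamma\,\sigma(\gamma)=1\}.
\]
Replacing $g$ by $gh$ changes $\gamma$ to $h^{-1}\gamma\,\sigma(h)$. The orbits of this action of $G_J$ on $C$ are open and closed, because nearby involutions in the compact Lie group $G_J\rtimes\langle\sigma\rangle$ are conjugate under $G_J$.

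By Lemma 2.2 the space $Z$ is connected, and at its base point we can take $\gamma=1$. So $\gamma(x)$ always lies in the orbit of $1$. Since orbit maps have local sections, $g(x)$ can be corrected locally and continuously so as to lie in $K$. Therefore $K\to Z$ is a principal bundle with group $M=G_J^\sigma$.

Finally, $M$ contains $[G_J,G_J]$, so it acts transitively on the fiber $G_J/T$ of $X\to X_J$. The stabilizer is $M\cap T=S$.\done

\head{Proof of Theorem A.} The product of the lifts of $s_v$ and $s_w$ in Lemma 2.2 has leading term $\bar s_v\bar s_w$. Lemma 2.3 gives i).

For $x\in H^{2r}(X_J)$, pull back Steenrod's external square of $x$ along the equivariant map $(1,\sigma):X_J\to X_J\times X_J$. The result lifts $x\cdot\sigma^*x$ and restricts on $Z$ to $\sum_jSq^j(x|_Z)u^{2r-j}$. Hence $x|_Z=\kappa(x\cdot\sigma^*x)$. The conjugations in Definition 1.1 i) act on $X_J$ through connected groups, so $\sigma^*s_w=s_{\tau w}$. This proves ii).

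The map $H^*(X)\to H^*(G_J/T)$ is surjective, since $G_J/T$ is a Schubert variety. Lemma 2.4 and the Leray--Hirsch theorem give iii).

The first formula of iv) is the naturality of Chern classes. If $\sigma\lambda=-\lambda$, then $\sigma$ lifts conjugate-linearly to the line bundle of $\lambda$ on $X_J$. Over $Z$ this bundle is the complexification of a real line bundle $\eta$, whose pullback to $Y$ is associated with $\lambda|_S$. Its equivariant Euler class restricts to $w_1(\eta)(u+w_1(\eta))$. So $w_1(\eta)=\kappa(\lambda)$ by Lemma 2.3.

By iii), $H^*(Y)$ is generated by classes from $X$ and from $Z$. The former lift to $T$-equivariant classes, since $H^*(X)$ is concentrated in even degrees. The latter lift to $S$-equivariant classes by Lemma 2.2. This proves v).\done

\section{The algebra $H^*(K;\F)$}

\subsection{The kernel of the characteristic map}

Put $H=H^*(Y)$ and $\bar R=R/\I$, so that $\bar R$ is a subring of $H$.

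\head{Lemma 3.1.} \textsl{Let $U$ be a nonnegatively graded $\bar R$-module of finite type. If $U\otimes_{\bar R}H$ is free over $H$, then $U$ is free over $\bar R$.}

\head{Proof.} Let $\{x_i\}$ be minimal homogeneous generators of $U$. Then $\{x_i\otimes1\}$ minimally generates $U\otimes_{\bar R}H$, and so is a basis of it. In a relation $\sum r_ix_i=0$ each $r_i$ therefore vanishes in $H$, hence in $\bar R$.\done

\head{Lemma 3.2.} \textsl{The ring $H$ is free over $\bar R$, and $f_1,\dots,f_k$ is a regular sequence.}

\head{Proof.} Regard $BS\to BK$ as a fibration with fiber $Y$, and put
\[
\Gamma=H^*(BS\times_{BK}BS)=H_S^*(Y).
\]
The two projections induce maps $p_1,p_2:R\to\Gamma$. By Theorem A v) and symmetry, the Leray--Hirsch theorem applies to both. So $\Gamma$ is free over $R$ through either map. Also $\Gamma/p_1(\m)\Gamma=H$, and on this quotient $p_2$ induces $c^*$.

The fiber $Y\times Y$ of $BS\times_{BK}BS\to BK$ is the pullback of either projection along $Y\to BS$. Therefore
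\[
H\otimes_{R,p_1}\Gamma\ \cong\ H\otimes H\ \cong\ \Gamma\otimes_{p_2,R}H. \tag{3.1}
\]
Reducing the second isomorphism modulo $p_1(\m)$ gives $\A\otimes H\cong H\otimes_RH$, as modules over the right-hand factor. By Lemma 3.1, $H$ is free over $\bar R$.

By (3.1) and freeness, the kernel $\mathcal{J}$ of $\Gamma\to H\otimes H$ equals both $p_1(\I)\Gamma$ and $p_2(\I)\Gamma$. By flatness,
\[
(\I/\I^2)\otimes_{R,p_1}\Gamma\ \cong\ \mathcal{J}/\mathcal{J}^2\ \cong\ \Gamma\otimes_{p_2,R}(\I/\I^2).
\]
Reducing modulo $p_1(\m)$ gives an isomorphism of $H$-modules
\[
(\I/\m\I)\otimes H\ \cong\ H\otimes_R(\I/\I^2).
\]
So $\I/\I^2$ is free over $\bar R$, again by Lemma 3.1.

The theorem of Ferrand and Vasconcelos \cite{V} states that a proper ideal of finite projective dimension in a Noetherian local ring is generated by a regular sequence if its conormal module is free. Applied in $R_\m$, it shows that the minimal homogeneous generators of $\I$ form a regular sequence.\done

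\head{Proof of Theorem B.} Consider the Eilenberg--Moore spectral sequence of the fibration $K\to Y\to BS$,
\[
E_2=\operatorname{Tor}^R(H,\F)\ \Longrightarrow\ H^*(K).
\]
It is multiplicative. It converges by \cite{Dw}, since $\pi_1(BS)$ is a finite $2$-group and so acts nilpotently on mod $2$ homology. By Lemma 3.2,
\[
E_2=H\otimes_{\bar R}\operatorname{Tor}^R(\bar R,\F)=\A\otimes{\textstyle\bigwedge}(\I/\m\I).
\]
This algebra is generated in the columns $0$ and $-1$, on which all differentials vanish. Hence $E_2=E_\infty$.

The column $0$ is $\operatorname{Im}\pi^*$, and the suspension $z(f)$ represents the class of $f$ in the column $-1$ \cite{S}. This proves (1.1).

Both maps used in Definition 1.2 commute with the Steenrod squares, which gives the formula for $Sq^jz(f)$. Finally, Theorem A and Lemma 3.2 give
\[
P_t(Y)=\overline W(t)W_J(t^2),\qquad
P_t(\bar R)=\frac{\prod_i(1-t^{d_i})}{(1-t)^a(1-t^2)^b},\qquad
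P_t(\A)=\frac{P_t(Y)}{P_t(\bar R)},
\]
and (1.2) follows.\done

\subsection{The degrees for $E_{10}$ and related groups}

Let $E$ be an $\F$-vector space of dimension $h$, and $\F[E]$ the symmetric algebra of its dual. By Dickson's theorem, the invariants of $GL(E)$ form a polynomial ring on classes $b_j$ of degree $2^h-2^j$, $0\le j<h$. Here $b_0$ is the product of the nonzero linear forms.

\head{Lemma 3.3.} \textsl{Let $Q$ be the quotient of $\F[E]$ by some of $b_1,\dots,b_{h-1}$. Every $GL(E)$-invariant in $Q$ is the class of a polynomial in the $b_j$.}

\head{Proof.} Let $Q_0$ be the polynomial ring on the remaining $b_j$, which include $b_0$. Then $Q$ is a free $Q_0$-module with a basis containing $1$. The group $GL(E)$ acts freely where $b_0\ne0$, so $Q[b_0^{-1}]$ is a Galois extension of $Q_0[b_0^{-1}]$. An invariant thus lies in $Q\cap Q_0[b_0^{-1}]=Q_0$.\done

\head{Proof of Corollary 1.3.} The group $S$ is the root lattice modulo $2$, and $R=\F[S]$. The quadratic form $q(x)=\frac12x^{t}Ax$ on $S$ is nondegenerate with Arf invariant zero, because $\det A\equiv\pm1\bmod8$. So $n=2h$, and the maximal totally singular subspaces $E\subset S$ have dimension $h$. Since $\det E_6=3$, we have $h\ge4$. We use three known facts.

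\medskip

a) The characteristic map is $c^*(f)=\sum_w(\partial_wf)(0)\,\bar s_w$, where the $\partial_w$ are the divided difference operators (\cite{Ku} and Theorem A). So a homogeneous $f$ of positive degree lies in $\I$ if and only if all $\partial_if$ do. The $i$-th simple reflection changes $f$ by $\alpha_i\partial_if$. Hence $W$ acts trivially on $\I/\m\I$.

b) For a connected simply laced diagram containing $E_6$, with $q$ nondegenerate, $W$ maps onto $O(q)$ \cite{J}. By Witt's theorem $W$ is then transitive on the subspaces $E$, and the stabilizer of $E$ induces all of $GL(E)$.

c) Put $q_0=q$ and $q_j=Sq^{2^{j-1}}q_{j-1}$, so that $\deg q_j=2^j+1$. The ideal $\mathcal{Q}=(q_0,\dots,q_{h-1})$ is the kernel of $R\to\prod_E\F[E]$. There are homogeneous $g_0,\dots,g_{h-1}\in R$ such that $g_j$ restricts to $b_j$ on every $E$. They represent the Stiefel--Whitney classes of the spin representation of the extraspecial group of $q$. Both statements are due to Quillen \cite{Q}.

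\medskip

Let $\I_0$ be generated by the $2h$ elements $q_j,g_j$. By c) its radical is $\m$, so these are minimal generators. We shall prove that $\I=\I_0$. The corollary then follows from (1.2) and $\det E_n=9-n$.

\textsl{Step 1: $\I_0\subset\I$.} The form $q$ is invariant and $\alpha_i\ne0$ in $R$, so $\partial_iq=0$ and $q\in\I$. As $\I$ is stable under the Steenrod squares, $\mathcal{Q}\subset\I$. By c), $g_j$ is invariant modulo $\mathcal{Q}$, that is, $\alpha_i\partial_ig_j\in\mathcal{Q}$. The linear form $\alpha_i$ is nonzero on each $E$, because the nonsingular vector $\alpha_i^\vee$ is not in $E^\perp=E$. Hence $\partial_ig_j\in\mathcal{Q}$, and $g_j\in\I$ by a).

\textsl{Step 2: if $f\in\I$ has degree $d\le2^h-1$, then $f|_E\in(b_0,\dots,b_{h-1})$.} We use induction on $d$. By the inductive hypothesis, the elements of $\m\I$ of degree $d$ restrict into the ideal generated by the $b_j$ of degree less than $d$. These do not include $b_0$. By a) and b), $f|_E$ is $GL(E)$-invariant modulo this ideal, and Lemma 3.3 applies.

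It follows that $g_j\notin\m\I$, since $b_j$ is a minimal generator of $(b_0,\dots,b_{h-1})$.

\textsl{Step 3: $\I$ and $\I_0$ agree in degrees at most $2^{h-1}$.} Let $f\in\I$ have such a degree. By Step 2, $f|_E=\epsilon_Eb_{h-1}$ with $\epsilon_E\in\F$, where $\epsilon_E=0$ if $\deg f<2^{h-1}$. In particular, the elements of $\m\I$ in these degrees restrict to zero. So $\epsilon_E=\epsilon$ does not depend on $E$, by a) and b). Then $f-\epsilon g_{h-1}\in\mathcal{Q}$ by c).

It follows that $\m\I$ and $\m\I_0$ agree in degrees at most $2^{h-1}+1$. Hence $q_j\notin\m\I$ for $j<h$.

The $2h$ elements $q_j,g_j$ have distinct degrees, so they are linearly independent in $\I/\m\I$. By Lemma 3.2 this space has dimension at most $2h$. They therefore generate $\I$.\done

\head{Example 3.4.} For $E_8$ the corollary gives $D=\{2,3,5,8,9,12,14,15\}$, in agreement with \cite{K1}. The resulting $P_t(K)$ is a polynomial of degree $120$ with $P_1(K)=2^{15}$. These are the dimension and the total mod $2$ Betti number of the half-spin group $K=Spin(16)/(\mathbb{Z}/2)$.\done

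\section{The structure of the integral Pontryagin ring}

In this section the form is split. Let $\varphi_i:SU(2)\to G$ be the homomorphism attached to $\alpha_i$, and put
\[
r_i(t)=\varphi_i\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix}\in K,\qquad m_i=r_i(\pi).
\]
The $m_i$ form a basis of $S\cong(\mathbb{Z}/2)^n$, and
\[
m_jr_i(t)m_j=r_i((-1)^{a_{ji}}t). \tag{4.1}
\]
If $(i_1,\dots,i_l)$ is a reduced word for $w$, the element $\dot w=r_{i_1}(\pi/2)\cdots r_{i_l}(\pi/2)$ depends only on $w$ \cite{KP}.

\head{Lemma 4.1.} \textsl{The group $K$ is a CW complex with one cell of dimension $\ell(w)$ through each point $\dot wm$, where $w\in W$ and $m\in S$. Every reduced word for $w$ gives a characteristic map of this cell,}
\[
[0,\pi]^l\to K,\qquad(t_1,\dots,t_l)\mapsto r_{i_1}(t_1)\cdots r_{i_l}(t_l)\,m. \tag{4.2}
\]
\textsl{The multiplication $K\times K\to K$ is cellular.}

\head{Proof.} The composite of (4.2) with $\pi$ is the real Bott--Samelson parametrization. It maps the open cube homeomorphically onto the real points of $B\dot wB/B$. On the boundary one factor lies in $S$, so the image lies in cells of smaller length.

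The covering $K\to Y$ is trivial over each real cell. The map (4.2) parametrizes the sheet through $\dot wm$, whichever reduced word is chosen.

The $l$-skeleton of $K$ is its intersection with the double cosets $B\dot wB$, $\ell(w)\le l$. The product $B\dot vB\cdot B\dot wB$ is a union of double cosets of length at most $\ell(v)+\ell(w)$. So multiplication is cellular.\done

\head{Proof of Theorem C.} By Lemma 4.1 the cellular chains $C_*(K;\mathbb{Z})$ form a differential graded ring. It computes the Pontryagin ring with any coefficients, so it suffices to identify it with $\mathcal{N}(A)$.

Let $e_i$ be the oriented cell $r_i([0,\pi])$. Then $de_i=m_i-1$. For a reduced word, the product $e_{i_1}\cdots e_{i_l}m$ is the oriented cell (4.2). We have $e_i^2=0$, because the circle $r_i(\mathbb{R})$ is a subgroup contained in the $1$-skeleton. The last relation in (1.3) follows from (4.1) and $r_i(-t)=r_i(\pi-t)m_i$.

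Let $l=n_{ij}<\infty$. The products $x=e_ie_j\cdots$ and $y=e_je_i\cdots$, each with $l$ factors, are orientations of one cell. So $x=\epsilon y$ with $\epsilon=\pm1$. Let $y'=e_je_i\cdots$ have $l-1$ factors; it is the cell through a point $\dot v$. Expand $dx$ and $dy$ by the Leibniz rule. The terms from the interior factors vanish by (1.3). The only terms lying over the Schubert cell of $v$ are
\[
(m_i-1)y'\ \text{ in }dx,\qquad(-1)^{l-1}y'(m_p-1)\ \text{ in }dy,
\]
where $p$ is the last index in $y$. The cells $m_iy'$ and $y'm_p$ differ from $y'$, since $m_i\dot v\ne\dot v\ne\dot vm_p$. Comparing the coefficients of $y'$ gives $\epsilon=(-1)^{l-1}$, which is (1.4).

We thus have a ring map $\mathcal{N}(A)\to C_*(K;\mathbb{Z})$. In $\mathcal{N}(A)$ the $m_j$ can be moved to the right by (1.3). By Tits' solution of the word problem, non-reduced words in the $e_i$ vanish, and two reduced words for the same $w$ agree up to sign. So $\mathcal{N}(A)$ is spanned by elements indexed by $W\times S$. These map to the cellular basis, and the map is an isomorphism.\done

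\head{Example 4.2.} Let $n=2$, with $a_{12}$ and $a_{21}$ even and nonzero. The complex $\mathcal{N}(A)\otimes\F$ has dimensions $4,8,8,\dots$, and each differential has rank $3$. Theorem C gives $P_t(K)=(1+t)/(1-t)$.

On the other hand $\I=(\omega_1^2,\omega_2^2)$, so (1.2) gives $P_t(K)=W(t)$. This is the same series, since $W$ is the infinite dihedral group.\done

\section{Historical remarks}

\head{Remark 5.1.} The halving of degrees between a complex variety and its real locus is due to Borel and Haefliger \cite{BH}. The mod $2$ cell bases of real flag manifolds in finite dimensions are due to Bott and Samelson \cite{BS}. For split forms, Theorem A is an instance of the theory of conjugation spaces of Hausmann, Holm and Puppe \cite{HHP}, from which we took the idea of a leading term. For other real forms $X_J$ is in general not a conjugation space, and it may have $\sigma$-stable orbits without real points. Lemmas 2.1--2.3 are arranged to allow for this.

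\head{Remark 5.2.} For complex groups, the freeness and regularity in Lemma 3.2 are theorems of Kac and Peterson; see \cite{K1,K2} and Kitchloo's thesis \cite{Ki1}. The use of Vasconcelos' theorem is Kac's idea. His proof relies on divided difference operators, which we have replaced by the two module structures on $H_S^*(K/S)$. The generators $z_i$ correspond to the primary classes of \cite{D}. For the Eilenberg--Moore spectral sequence of finite-dimensional homogeneous spaces, see Franz \cite{F}. Stability in the family $E_n$ of complex groups is studied by Kitchloo \cite{Ki2}.

\head{Remark 5.3.} In finite type, the cells (4.2) and their boundary operator were studied by Patr\~ao and Sandoval \cite{PS}. In the Kac--Moody case the Bruhat cells of low dimension underlie the work of Harring and K\"ohl \cite{HK}. Theorem C adds the multiplication, and with it a presentation valid for every $A$. The signs in (1.4) are those familiar from the spin Weyl group algebras of Khongsap and Wang \cite{KW}.

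\end{document}
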